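\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}
\newcommand{\pa}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bd}{\bar{\mathrm{d}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bD}{\bar{\mathrm{D}}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\hq}{\hat{q}}
\newcommand{\hr}{\hat{r}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Range of Deformed Binary Darboux Transformations \\
for Integrable Equations with Self-Consistent Sources}
\author{Claude}
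\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which solutions of integrable equations with self-consistent sources are produced by deformed binary
Darboux transformations. The deformation of the potential, due to Chvartatskyi, Dimakis and M\"uller-Hoissen,
is first extended to all data of the transformation in bidifferential calculus. For calculi of matrix functions,
which include those of the nonlinear Schr\"odinger and self-dual Yang-Mills equations, an operator-valued potential
yields every local holomorphic solution. Finite matrices suffice precisely if the poles of the Lax connection are
apparent singularities, and deforming a finite potential suffices precisely if, in addition, these poles are at rest.
For a single source, this amounts to finitely many explicit equations. For the matrix KP and Davey-Stewartson
equations with sources, we compute the least size of a potential that generates a given solution.
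\end{abstract}

\section{Introduction}
A self-consistent source couples a soliton equation to solutions of one half of its linear system.
Mel'nikov integrated such equations by inverse scattering and found that sources can move eigenvalues, and thereby
create or annihilate solitons \cite{Mel90,Mel91}. Many explicit solutions have since been obtained by promoting
constants in a Darboux transformation to functions of time \cite{ZMS01,XZ04,SZ05,LLJZ09}.
Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{CDMH16} gave this idea a universal form in bidifferential calculus:
adding a term $\omega$ to the $n \times n$ potential $\Omega$ of a binary Darboux transformation turns a source-free
solution into one with sources. See \cite{MHCT17,DMH18} for later developments, \cite{BLZ26} for a recent construction
of this kind, and \cite{DL14} for the discrete KP equation.

The sources obtained in this way satisfy additional equations, which are dropped when the system with sources is
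formulated. The construction therefore does not tell which solutions it reaches. To our knowledge, this question
has not been answered in the later literature. In this work we obtain the following results.
\begin{enumerate}
\item The eigenfunctions and spectral matrices can be deformed together with the potential, and the seed may have
sources (Theorem~\ref{thm:deform}).
\item In a calculus of matrix functions, \emph{every} local holomorphic solution arises from a source-free one
by deforming an operator-valued potential (Theorem~\ref{thm:all}). In \cite{CDMH16}, a way back to the source-free equation
was expected for a class of solutions.
\item In such a calculus we give necessary and sufficient conditions for \emph{finite} $n$, both for the construction of
\cite{CDMH16} and for its extension (Theorem~\ref{thm:finite}, Corollary~\ref{cor:one}). This is our main result.
\item For the matrix potential KP (pKP) and Davey-Stewartson (DS) equations with sources of the first type, we find the least
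possible $n$ (Theorem~\ref{thm:KP}).
\end{enumerate}
Several tools are classical: the relation between sources and poles in the spectral parameter (see, e.g., \cite{LL90}),
dressing by factorization \cite{ZS79}, the transfer matrix form of a Darboux matrix \cite{Sakh94}, the reconstruction of a rational
matrix from its zeros and poles \cite{BGR90}, and the saturation of lattices \cite{GL73}. Seeds with sources were used for
individual equations in \cite{ZMS01,XZ04,SZ05}. A binary Darboux transformation with an integral operator appears,
for the source-free KdV equation, in \cite{Ryb22}.

Section~\ref{sec:example} illustrates the problem with the pKP equation, and Section~\ref{sec:frame} sets up the general framework.
Matrix calculi are treated in Sections~\ref{sec:all} and \ref{sec:finite}, with examples in Section~\ref{sec:NLS}.
Section~\ref{sec:KP} deals with pKP and DS. The scope of the results is discussed in Section~\ref{sec:concl}.

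\section{Solutions of the pKP equation with sources beyond a deformation of the potential}
\label{sec:example}
The first type of matrix pKP equation with $N$ self-consistent sources is
\begin{align}
 & \big( 4 \phi_t - \phi_{xxx} - 6 (\phi_x)^2 \big)_x - 3 \phi_{yy} + 6 [\phi_x,\phi_y] = 4 \, (q \, r)_x \, , \nonumber \\
 & q_y = q_{xx} + 2 \phi_x \, q \, , \qquad r_y = - r_{xx} - 2 r \, \phi_x \, ,  \label{pKP}
\end{align}
where $q$ has $N$ columns and $r$ has $N$ rows. The solutions found in \cite{CDMH16} have the form
\begin{equation}
  \phi = \phi_0 - \theta \, \Omega^{-1} \eta \, , \qquad q = \theta \, \Omega^{-1} \alpha(t) \, , \qquad
  r = \beta(t) \, \Omega^{-1} \eta \, , \qquad \omega_t = \alpha \beta \, .   \label{pKP_old}
\end{equation}
Here $\phi_0$ is source-free, $\theta$ and $\eta$ solve its \emph{full} linear system and the adjoint system, and
$\Omega - \omega(t)$ is the associated $n \times n$ potential.

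But (\ref{pKP}) does not prescribe $q_t$ or $r_t$. Let $f$ be a scalar solution of $f_y = - f_{xx}$, with arbitrary dependence
on $t$, and set $f' = f_t - f_{xxx}$. Then
\begin{equation}
    \phi = f_x/f \, , \qquad q = 1/f \, , \qquad r = f \, (f'/f)_x     \label{pKP_f}
\end{equation}
solves (\ref{pKP}). Indeed, the equations for $q$ and $r$ express the usual Darboux covariance at fixed $t$.
If $f_t$ is replaced by $f_{xxx}$, the left hand side of the first equation vanishes, and the remaining part $f'$ of $f_t$
contributes $4 (f'/f)_{xx}$. This is variation of constants as in \cite{LLJZ09}. For instance,
\begin{equation}
     f = 1 + e^{-k(t) \, x - k(t)^2 y}    \label{moving}
\end{equation}
gives a line soliton that changes its amplitude and direction. We will see in Example~\ref{ex:KP} that, for non-constant $k$,
this solution is not of the form (\ref{pKP_old}), whatever $n$ and $\phi_0$ are.

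\section{A framework for deforming all data of a binary Darboux transformation}
\label{sec:frame}
We work in a bidifferential calculus, i.e., a unital graded associative algebra over $\bbC$ with graded derivations $\d,\bd$ of degree one
satisfying $\d^2 = \bd^2 = \d \bd + \bd \d = 0$. The source-free equation for an $m \times m$ matrix of 0-forms is $F(\phi)=0$, where
\[
    F(\phi) := \d \bd \phi + \d \phi \, \d \phi \, .
\]
We fix a central 0-form $t$, the variable on which the deformation depends, and assume that $\xi := \bd t$ and $\zeta := \d t$ are
graded central. With an indeterminate $z$, we set
\[
     \nabla := \bd - z \, \d \, , \qquad \tau = \tau(z) := \nabla t = \xi - z \, \zeta \, .
\]
Then $\nabla^2 = 0$, $\nabla \tau = 0$ and $\tau^2=0$. A matrix $P$ \emph{depends only on $t$} if $\bd P = \xi P_t$ and $\d P = \zeta P_t$
for some matrix $P_t$.

\paragraph{Deformation of the potential.}
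A binary Darboux transformation of size $n$ uses matrices $\theta$ ($m \times n$), $\eta$ ($n \times m$), $\Delta,\Gamma,\Omega$ ($n \times n$),
and $n \times n$ matrices $\kappa,\lambda$ of 1-forms. With $U_0 = \d \phi_0$, they satisfy
\begin{align}
 & \Gamma \Omega - \Omega \Delta = \eta \theta \, , \qquad \bd \Gamma = \Gamma \, \d \Gamma + [\kappa,\Gamma] \, , \nonumber \\
 & \bd \theta = U_0 \theta + (\d \theta) \Delta + \theta \lambda \, , \qquad
   \bd \eta = - \eta U_0 + \Gamma \, \d \eta + \kappa \eta \, , \label{data} \\
 & \bd \Omega = (\d \Omega) \Delta - (\d \Gamma) \Omega + \kappa \Omega + \Omega \lambda + (\d \eta) \theta \, . \nonumber
\end{align}
We speak of a \emph{potential deformation} if $F(\phi_0)=0$, if (\ref{data}) holds with $\Omega - \omega$ in place of an invertible $\Omega$,
and if, for some matrix $w$,
\begin{equation}
  \Gamma \omega = \omega \Delta \, , \quad \Gamma w = w \Delta \, , \quad
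  \gamma := \bd \omega - (\d \omega) \Delta + (\d \Gamma) \omega - \kappa \omega - \omega \lambda = w \, \tau(\Delta) \, .  \label{potdef}
\end{equation}
This is the setting in which \cite{CDMH16} obtains sources associated with a continuous variable $t$.\footnote{Further equations are imposed there
on $\Delta,\kappa,\lambda$. Our necessity proofs do not use them. They hold in all potential deformations that we construct, since these have
constant $\Delta,\Gamma$ and $\kappa=\lambda=0$.}
Let
\[
   \phi = \phi_0 - \theta \Omega^{-1} \eta \, , \qquad \hq = \theta \Omega^{-1} \, , \qquad \hr = \Omega^{-1} \eta \, , \qquad X = - \Omega^{-1} \, .
\]
For constant $\Delta,\Gamma$ and $\kappa = \lambda = 0$, Theorem~3.1 and Remark~3.3 of \cite{CDMH16} state that $F(\phi) = \d(\hq \gamma \hr)$ and
\begin{align}
 & \bd \hq = (\d \phi) \hq + (\d \hq) \Gamma + \hq \gamma X \, , \qquad \bd \hr = - \hr \, \d \phi + \Delta \, \d \hr + X \gamma \hr \, , \nonumber \\
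 & \Delta X - X \Gamma = \hr \hq \, , \qquad \bd X = (\d X) \Gamma + (\d \hr) \hq + X \gamma X \, .   \label{full}
\end{align}

\paragraph{The system with sources.}
We have $\tau(\Delta) X = X \tau(\Gamma) - \zeta \hr \hq$. If $w$ depends only on $t$, it follows that $q = \hq w$, $r = \hr$ and $P = \Delta$ satisfy
\begin{align}
 & F(\phi) = \d \big( q \, \tau(P) \, r \big) \, , \qquad U := \d \phi - \zeta \, q r \, , \nonumber \\
 & \bd q - (\d q) P - U q = \dot{q} \, \tau(P) \, , \qquad \bd r - P \, \d r + r U = \tau(P) \, \dot{r} \, ,   \label{closed}
\end{align}
for some matrices $\dot{q},\dot{r}$ of 0-forms. Leaving $\dot{q}$ and $\dot{r}$ unspecified amounts to dropping the equations that contain $\Omega$.
We now regard (\ref{closed}) as a system in its own right, where $P$ is any $N \times N$ matrix depending only on $t$. It includes both types of
pKP, nonlinear Schr\"odinger (NLS) and DS equations with sources in \cite{CDMH16}.

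For a series $R = R_1/z + R_2/z^2 + \cdots$ of $m \times m$ matrices, we define
\[
     \cU := U - \tau R \, , \qquad U := \d \phi - \zeta R_1 \, .
\]
Since $\cU = \d \phi - (\xi R_1 - \zeta R_2)/z + \cdots$, we find
\begin{equation}
    \nabla \cU - \cU^2 = - F(\phi) + \d (\xi R_1 - \zeta R_2) + O(1/z) \, .   \label{curv}
\end{equation}
We call $(\phi,R)$ a \emph{solution with sources} if $\nabla \cU = \cU^2$, which is the integrability condition of
\begin{equation}
     \nabla \Psi = \cU \, \Psi \, .   \label{Lax}
\end{equation}

\begin{lemma}
\label{lem:Lax}
If (\ref{closed}) holds, then $\phi$ and $R = q \, (z-P)^{-1} r$ form a solution with sources.
\end{lemma}
\begin{proof}
Up to multiples of $\tau$, we have $\nabla (z-P)^{-1} = 0$ and
\[
   \nabla q - U q = (\zeta \dot{q} - \d q)(z-P) \, , \qquad \nabla r + r U = (z-P)(\zeta \dot{r} - \d r) \, .
\]
Hence
\[
   \nabla \cU - \cU^2 = \nabla U - U^2 + \tau \, (\nabla R - [U,R])
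   = \nabla U - U^2 + \tau \big( \zeta (\dot{q} r + q \dot{r}) - \d (q r) \big)
\]
is a polynomial in $z$. By (\ref{curv}) and the first equation in (\ref{closed}), it is $O(1/z)$, so it vanishes.
\end{proof}

\paragraph{Deformation of all data.}
To each $f \in \{\theta,\eta,\Omega,\Gamma\}$ we assign a matrix $f'$ of the same size, and write
\[
     \D f := \d f - \zeta f' \, , \qquad \bD f := \bd f - \xi f' \, .
\]
The prime is extended to products and inverses by the Leibniz rule, and then $\D$ and $\bD$ obey this rule too. We set
\[
    G := I + \hq \, (z-\Gamma)^{-1} \eta \, , \qquad \mbox{so that} \qquad G^{-1} = I - \theta \, (z-\Delta)^{-1} \hr \, ,
\]
as a consequence of $\eta \theta = \Omega (z-\Delta) - (z-\Gamma) \Omega$.

\begin{theorem}
\label{thm:deform}
Let $(\phi_0,R_0)$ be a solution with sources, and $\cU_0 = U_0 - \tau R_0$. Suppose that $\Omega$ is invertible and that (\ref{data}) holds with
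$\D,\bD$ in place of $\d,\bd$. Then
\[
     \phi = \phi_0 - \theta \, \Omega^{-1} \eta \, , \qquad R = G R_0 \, G^{-1} - G' \, G^{-1}
\]
is a solution with sources, and $\cU = G \, \cU_0 \, G^{-1} + (\nabla G) \, G^{-1}$.
\end{theorem}
\begin{proof}
Let $\chi = \hq \eta$. Since $R_1 = R_{0,1} - \chi'$, we have $U = U_0 - \D \chi$. The equations for $\theta$ and $\Omega$ give
\[
   (\bD \hq) \Omega = \bD \theta - \hq \, \bD \Omega
   = U_0 \theta + (\D \hq) \Omega \Delta + \hq (\D \Gamma - \kappa) \Omega - \hq (\D \eta) \theta \, .
\]
Inserting $\Omega \Delta = \Gamma \Omega - \eta \theta$, we obtain
\begin{equation}
    \bD \hq = U \hq + \D (\hq \Gamma) - \hq \kappa \, .   \label{hq_eq}
\end{equation}
In terms of $\tilde{\nabla} = \bD - z \D$ and $\sigma = (z-\Gamma)^{-1}$, we now have
\begin{align*}
 & \tilde{\nabla} \hq = U \hq - (\D \hq) \sigma^{-1} + \hq (\D \Gamma - \kappa) \, , \qquad
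   \tilde{\nabla} \sigma = - (\D \Gamma - \kappa) \sigma - \sigma \kappa \, , \\
 & \tilde{\nabla} \eta = - \eta U_0 - \sigma^{-1} \D \eta + \kappa \eta \, .
\end{align*}
Therefore $\tilde{\nabla} G = U (G-I) - (G-I) U_0 - \D \chi = U G - G U_0$. Since $\tilde{\nabla} G = \nabla G - \tau G'$, this is the
stated gauge transformation, and gauge transformations preserve $\nabla \cU = \cU^2$.
\end{proof}

If $\zeta = 0$, the hypothesis only requires the differential equations in (\ref{data}) to hold up to multiples of $\xi$. The dependence of
$\theta,\eta,\Delta,\Gamma$ on $t$ is then no longer prescribed. For example, (\ref{pKP_f}) comes from $\phi_0=0$, $\theta = 1$, $\eta = -f_x$, $\Omega = f$.
A potential deformation has $R_0=0$, $\theta'=\eta'=\Gamma'=0$ and $\Omega' = w$. In that case
\begin{equation}
     R = \hq \, w \, (z-\Delta)^{-1} \hr = \hq \, (z-\Gamma)^{-1} w \, \hr \, .   \label{R_pot}
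\end{equation}
We say that a solution with sources is \emph{generated} by given data if its $\phi$ and $\cU$ result from Theorem~\ref{thm:deform} with $R_0=0$.
The proof above is purely algebraic, so $\bbC^n$ may be replaced by a Hilbert space and the data by bounded operators.

\section{The general solution in case of a matrix calculus}
\label{sec:all}
By a \emph{matrix calculus} we mean one defined on holomorphic matrix functions of $\mathbf{x} \in \bbC^d$ by
\[
    \d f = \sum_{i=1}^2 [a_i + A_i , f] \, \xi_i \, , \qquad \bd f = \sum_{i=1}^2 [b_i + B_i , f] \, \xi_i \, .
\]
Here $a_i,b_i$ are constant vector fields, $A_i,B_i$ are commuting constant $m \times m$ matrices, and $\xi_1,\xi_2$ generate a Grassmann algebra.
The matrices act as zero on auxiliary indices, i.e., on the indices of size $n$ or $N$ and on the column index of $\Psi$.\footnote{If they do act on these
indices, as in \cite{CDMH16}, the substitution $\kappa_i \mapsto \kappa_i - B_i + \Gamma A_i$, $\lambda_i \mapsto \lambda_i + B_i - A_i \Delta$ converts
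(\ref{data}) to our convention.} The variable $t$ is a linear function of $\mathbf{x}$.

In this and the next section, $R$ is a matrix polynomial in $z$ divided by a monic scalar polynomial, with coefficients holomorphic near a point $\mathbf{x}_0$.
We assume that, at the roots of the denominator, $\tau(z) \neq 0$ and the two vector fields $b_i - z a_i$ are linearly independent.
In the examples of Section~\ref{sec:NLS} this holds for all $z$.

\paragraph{Reduction to an ordinary differential equation.}
We surround the roots at $\mathbf{x}_0$ by small disjoint discs, and let $C$ be the union of their boundaries. On each disc we choose independent
combinations $Z_1(z),Z_2(z)$ of the fields $b_i - z a_i$, holomorphic in $z$, with $Z_1 t = 0$ and $Z_2 t = 1$. Writing
\[
    \mathbf{x} = \mathbf{x}_0 + s \, Z_1(z) + (t-t_0) \, Z_2(z) + u \, ,
\]
with $u$ in a fixed complement of $Z_1$ in the kernel of $t$, we obtain coordinates $(s,t,u,z)$. Then (\ref{Lax}) reads
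\[
    \Psi_s = M_1 \Psi \, , \qquad \Psi_t = (M_2 - R) \, \Psi \, ,
\]
where $M_1,M_2$ are holomorphic on the discs. Let $\Xi$ be the solution of $\Xi_s = M_1 \Xi$ with $\Xi|_{s=0} = I$. It is holomorphic and invertible on
the discs. By integrability, the substitution $\Psi = \Xi \, S$ leads to $S_s = 0$ and
\begin{equation}
     S_t = V S \, , \qquad V(t,u,z) := (M_2 - R)|_{s=0} \, .   \label{ode}
\end{equation}
Any function $T(t,u,z)$ with auxiliary indices satisfies $\nabla T = \tau \, T_t$.

\paragraph{Operator-valued data.}
For a function $f$ on $C$, let $\langle f \rangle = \frac{1}{2 \pi \imag} \oint_C f \, dz$. Let $\Pi$ be the projection of $L^2(C,\bbC^m)$ onto
functions that are holomorphic outside the discs and vanish at infinity, along those holomorphic inside. Then
\begin{equation}
    z \, \Pi f - \Pi (z f) = \langle f \rangle \, , \qquad \langle h \, \Pi f \rangle = \langle (h - \Pi h) \, f \rangle \, .   \label{Pi}
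\end{equation}

\begin{lemma}
\label{lem:op}
Let $\Phi$ be holomorphic in the discs, continuous and invertible on their closure, and $\nabla \Phi = (\d \phi_0) \Phi$. Then
\[
    \theta_0 f = \langle \Phi f \rangle \, , \qquad \eta_0 v = \Phi^{-1} v \, , \qquad \Omega_0 = \Phi^{-1} \Pi \, \Phi
\]
solve (\ref{data}), with $\kappa = \lambda = 0$ and with $\Delta = \Gamma$ acting as multiplication by $z$. The operators $\theta_0$, $\Omega_0$ and their
derivatives annihilate functions holomorphic in the discs.
\end{lemma}
\begin{proof}
The Sylvester equation is the first identity in (\ref{Pi}). The equations for $\theta_0$ and $\eta_0$ follow from $\nabla \Phi = (\d \phi_0) \Phi$ and
$\nabla \Phi^{-1} = - \Phi^{-1} \d \phi_0$. Since $\Pi$ commutes with $\d \phi_0$, they also give
$\bd \Omega_0 - (\d \Omega_0) z = (\d \Phi^{-1})(z \Pi - \Pi z) \Phi = (\d \eta_0) \theta_0$. The last statement follows from Cauchy's theorem.
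\end{proof}

\begin{theorem}
\label{thm:all}
Near $\mathbf{x}_0$, every solution with sources is generated by a potential deformation of the data in Lemma~\ref{lem:op}.
One can take $\omega = -(I+S)^{-1}$, where $S$ solves (\ref{ode}) with $S|_{t=t_0} = I$.
\end{theorem}
\begin{proof}
The solution $\Psi = \Xi S$ is holomorphic near $C$ and equals $I$ at $\mathbf{x}_0$. The implicit function theorem in the Wiener algebra of $C$
yields, near $\mathbf{x}_0$, a factorization
\begin{equation}
     \Xi \, S = G \, \Phi \, , \qquad G = I + G_1/z + \cdots \, ,   \label{Birk}
\end{equation}
holomorphic in $\mathbf{x}$, with $G^{\pm 1}$ holomorphic outside and $\Phi^{\pm 1}$ holomorphic inside the discs. On $C$ we have
$(\nabla \Phi) \Phi^{-1} = G^{-1} \cU G - G^{-1} \nabla G$. The left hand side extends to the inside. The right hand side extends to the outside and tends to
$\d (\phi + G_1)$ at infinity. By Liouville's theorem, $\nabla \Phi = (\d \phi_0) \Phi$ with $\phi_0 := \phi + G_1$. Hence $F(\phi_0)=0$.

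We set $\theta = \theta_0$, $\eta = \eta_0$ and $\Omega = \Omega_0 + \omega$. Then (\ref{potdef}) holds with $w = \omega_t$. At $\mathbf{x}_0$ we have
$\Omega = \Pi - \frac12$, so $\Omega$ is invertible nearby. Define $\hq f = \langle (\Psi + \Xi) f \rangle$. Since
$(\Psi + \Xi) \Phi^{-1} = G + \Xi \Phi^{-1}$, the second identity in (\ref{Pi}) gives
\[
    \hq \, \Omega_0 f = \langle (I + \Xi \Phi^{-1}) \Phi f \rangle = \theta f + \langle \Xi f \rangle \, .
\]
Moreover, $\hq \, \omega f = - \langle \Xi f \rangle$. Thus $\hq = \theta \Omega^{-1}$. Outside the discs,
$\hq (z-\Gamma)^{-1} \eta = \Pi(G + \Xi \Phi^{-1}) = G - I$. So the matrix $G$ of Theorem~\ref{thm:deform} is the one in (\ref{Birk}),
and the data generate $\phi$ and $\cU$.
\end{proof}

\begin{remark}
\label{rem:any}
Up to holomorphic gauge transformations, every $V$ with finitely many poles in the discs occurs. Given a source-free $\phi_0$, take $\Phi$ with
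$\Phi(\mathbf{x}_0)=I$, and factorize $\Phi S \Phi^{-1} = H^{-1} G$, with $H^{\pm 1}$ holomorphic inside. With $\Xi = H \Phi$ we have $G \Phi = \Xi S$, and
$\nabla (G \Phi) (G \Phi)^{-1} = (\nabla \Xi) \Xi^{-1} + \tau \, \Xi V \Xi^{-1}$. By Liouville's theorem, $\phi_0 - G_1$ and the principal part $R$ of
$- \Xi V \Xi^{-1}$ form a solution with sources. If the only pole of $V$ is $- a b/(z-k(t))$, with a column $a$ and a row $b$, then $q = \Xi a$ and
$r = b \, \Xi^{-1}$, evaluated at $z=k(t)$, solve (\ref{closed}) with $P=k$.
\end{remark}

\section{Solutions generated by finite matrices}
\label{sec:finite}
Let now $R$ have poles of order $p_j \geq 1$ at distinct points $z = k_j(t)$. For (\ref{closed}), this is the situation at generic $t$.
Here and below, \emph{generic} refers to an open dense set. Near a pole we write $\eps = z - k_j(t)$. We call the pole \emph{apparent} if, near generic
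points of the hypersurface $\eps = 0$, (\ref{Lax}) has a fundamental solution such that $\eps^e \, \Psi^{\pm 1}$ are holomorphic for some integer $e$.
Equivalently, this holds for (\ref{ode}). Since $(\ln \det S)_t = \mathrm{tr} \, V$, at an apparent pole we necessarily have
\begin{equation}
     \mathrm{tr} \, R = \frac{\nu \, k_{j,t}}{z-k_j} + O(1) \, , \qquad \nu \in \mathbb{Z} \, .   \label{trace}
\end{equation}

\paragraph{A finite test for a pole at rest.}
Let $\cO$ be the ring of germs of meromorphic functions of $(t,u,z)$ that have no pole along $\eps=0$. It is a discrete valuation ring with maximal ideal $\eps \cO$.
A \emph{lattice} is an $\cO$-module generated by a basis of the space of meromorphic $m$-component columns. It is \emph{stable} if it is preserved by
$\cD := \pa_t - V$. We set
\[
     L_0 = \cO^m \, , \qquad L_{i+1} = L_i + \cD L_i \, .
\]
The following lemma adapts the saturation argument of \cite{GL73} to a derivation along the polar hypersurface.

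\begin{lemma}
\label{lem:GL}
A pole of order $p$ at a constant $k$ is apparent if and only if there is a stable lattice at generic points, and this holds if and only if $L_m = L_{m-1}$ there.
In this case (\ref{ode}) has, near generic points, a fundamental solution with $\eps^{(m-1)p} S$ and $S^{-1}$ holomorphic.
\end{lemma}
\begin{proof}
A meromorphic fundamental solution gives the stable lattice $S \cO^m$. Let $\Lambda$ be any stable lattice and $v \in L_0$. Since $\eps_t=0$, all
$\eps^{-e} \Lambda$ are stable. So $M = \sum_i \cO \, \cD^i v$ is contained in a lattice, and is free of rank at most $m$. The operator $\cD$ acts on $M/\eps M$.
Once some $\cD^i v$ depends there on its predecessors, all later ones lie in the same span. By Nakayama's lemma, $M$ is generated by $v,\ldots,\cD^{m-1} v$.
Hence $L_m = L_{m-1}$.

Conversely, let $L_m = L_{m-1}$ and let the columns of $T$ be a basis of this lattice. Then $\cD T = T B$, and $B$, $T^{-1}$, $\eps^{(m-1)p} T$ have entries in $\cO$.
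They are holomorphic near generic points of $\eps=0$. There we take $S = T \tilde{S}$, with a holomorphic invertible solution of $\tilde{S}_t = - B \tilde{S}$.
\end{proof}

\begin{theorem}
\label{thm:finite}
Let $(\phi,R)$ be a solution with sources as above.
\begin{enumerate}
\item It is generated near generic points by data of finite size if and only if all its poles are apparent.
\item It is generated near generic points by a potential deformation of finite size if and only if all its poles are apparent and all $k_j$ are constant.
In this case the size $n = 2 m (m-1) \sum_j p_j$ suffices.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Necessity.} For finite $n$, the matrices $G^{\pm 1}$ are rational in $z$. If $\Phi$ is a local holomorphic fundamental solution for the seed, then $G \Phi$
solves (\ref{Lax}), so all poles are apparent. For a potential deformation, (\ref{R_pot}) shows that $k_j$ is a zero of $\det(z-\Gamma)$, say of order $e \geq 1$.
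The equation for $\Gamma$ in (\ref{data}) gives $\nabla \ln \det (z-\Gamma) = \mathrm{tr} \, \d \Gamma$. The left hand side has the residue
$- e \, \tau(k_j) \, k_{j,t}$ at $z=k_j$. Hence $k_{j,t}=0$.

\emph{Sufficiency, first step: local form of $G$.} We take $\mathbf{x}_0$ generic, and the discs so small that (\ref{ode}) has a meromorphic fundamental solution
$\tilde{S}$ on them. Then $S = \tilde{S} \, (\tilde{S}|_{t=t_0})^{-1}$. By (\ref{Birk}), $G^{\pm 1}$ are rational in $z$, with poles only at the points $k_j(t)$ and $k_j(t_0)$.
Along each of these hypersurfaces we bring $S$ to Smith normal form over the corresponding ring $\cO$. Near a generic $\mathbf{x}$, and on small disjoint discs around
these points, this gives
\begin{equation}
     G \, \Phi = \tilde{\Xi} \, \eps^{\nu} \, T \, , \qquad \nu = \mathrm{diag}(\nu_1,\ldots,\nu_m) \, , \quad \nu_i \in \mathbb{Z} \, .   \label{Smith}
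\end{equation}
Here $\tilde{\Xi}$ and $T = T(t,u,z)$ are holomorphic and invertible, and $\eps$ is $z$ minus the point in question. Since $\det G$ tends to $1$ at infinity,
the sum of all $\nu_i$ over all discs is zero. From now on, $C$ consists of the boundaries of these smaller discs.

\emph{Second step: proof of 1.} The matrix $\tilde{\Phi} = \Phi T^{-1}$ satisfies $(\bD - z \D) \tilde{\Phi} = (\d \phi_0) \tilde{\Phi}$, with
$\tilde{\Phi}' = \Phi \, (T^{-1})_t$. By the computation in Lemma~\ref{lem:op}, the operators $\theta_0,\eta_0,\Omega_0$ built from $\tilde{\Phi}$ satisfy (\ref{data})
with $\D,\bD$. We compress them to finite size.

Let $e_i$ be the unit vectors of $\bbC^m$. Let $\iota$ map the standard basis of $\bbC^n$ to the functions $\eps^{-l} e_i$, $1 \leq l \leq \nu_i$, each supported on its own circle.
Let $\pi g$ be the column of the integrals $\langle \eps^{-l} g_i \rangle$, $1 \leq l \leq - \nu_i$, each taken over its own circle. Both lists have the same length $n$, and
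$\iota,\pi$ depend only on $t$. There are Jordan matrices $\Delta(t)$ and $\Gamma(t)$ such that $z \, \iota - \iota \Delta$ takes values in holomorphic functions, and
$\pi (z g) = \Gamma \pi g$ whenever the components $g_i$ with $\nu_i<0$ are holomorphic. For $v \in \bbC^n$,
\begin{equation}
    \Omega_0 \, \iota v = \iota v + h \, , \qquad h \mbox{ holomorphic in the discs} \, ,    \label{h}
\end{equation}
so $\Omega_0 \iota v$ has the latter property. Using also the last statement of Lemma~\ref{lem:op}, we see that
\[
    \theta = \theta_0 \, \iota \, , \qquad \eta = \pi \, \eta_0 \, , \qquad \Omega = \pi \, \Omega_0 \, \iota
\]
satisfy (\ref{data}) with $\D,\bD$ and $\kappa=\lambda=0$. On $\iota,\pi,\Gamma$, the prime is the derivative with respect to $t$.

By (\ref{Smith}), $G \tilde{\Phi} \iota v$ is holomorphic in the discs, and so is $G \tilde{\Phi} g$ for any holomorphic $g$ with $\pi g=0$.
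We have $\Omega v = \pi h$. If this vanishes, then
\[
     G \, \Pi(\tilde{\Phi} \iota v) = G \tilde{\Phi} \, (\iota v + h)
\]
is entire and vanishes at infinity, so it is zero. Then $\iota v$ is holomorphic, hence $v=0$. Thus $\Omega$ is invertible.
Next, $\hq \, \pi g := \langle G \tilde{\Phi} g \rangle$, for holomorphic $g$, defines a matrix $\hq$. Evaluating the residue at infinity, we get
\[
    \hq \, \Omega v = \langle G \tilde{\Phi} h \rangle = \langle G \, \Pi(\tilde{\Phi} \iota v) \rangle = \langle \tilde{\Phi} \iota v \rangle = \theta v \, .
\]
Finally, for $z$ outside the discs,
\begin{equation}
    \hq \, (z-\Gamma)^{-1} \eta = \frac{1}{2 \pi \imag} \oint_C \frac{G(\mu)}{z-\mu} \, d\mu = G(z) - I \, .   \label{Grec}
\end{equation}
Hence these data generate the given solution.

\emph{Third step: proof of 2.} Let all $k_j$ be constant, $K_j = (m-1) p_j$ and $K = \sum_j K_j$. By Lemma~\ref{lem:GL}, $|\nu_i| \leq K_j$ at $k_j$.
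We choose a further point $z_*$ in one of the original discs, and multiply $G$ by $\prod_j \big( (z-k_j)/(z-z_*) \big)^{K_j}$. This leaves $\cU$ unchanged and only
adds a constant multiple of $I$ to $\phi_0$. Now $0 \leq \nu_i \leq 2 K_j$ at $k_j$, and these exponents add up to $mK$. At $z_*$, (\ref{Smith}) holds with $T=I$ and
$\nu = -K I$. We add a small circle around $z_*$ to $C$.

This time we build $\theta_0,\eta_0,\Omega_0$ from $\Phi$ itself. Let $\iota$ list all $\eps^{-l} e_i$, $1 \leq l \leq 2 K_j$, at the points $k_j$, and let $\pi$ be defined as before
at $z_*$. These maps, and the associated Jordan matrices $\Delta$ and $\Gamma_*$, are constant. Let $\mathcal{H}_j$ be the space of germs of $\bbC^m$-valued holomorphic
functions of $z$ at $k_j$, and
\[
    Y = \bigoplus_j \, \eps^{-2K_j} \mathcal{H}_j \, \big/ \, \eps^{-\nu} \mathcal{H}_j \, , \qquad \dim Y = 2mK - mK = mK \, .
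\]
Multiplication by $z$ induces a constant operator $\Gamma_Y$ on $Y$. Denoting classes in $Y$ by brackets, we define data of size $n = 2mK$ by $\Gamma = \Gamma_* \oplus \Gamma_Y$ and
\[
   \theta = \theta_0 \iota \, , \qquad
   \eta = \begin{pmatrix} \pi \eta_0 \\ 0 \end{pmatrix} , \qquad
   \Omega = \begin{pmatrix} \pi \Omega_0 \iota \\ 0 \end{pmatrix} + \omega \, , \qquad
   \omega v = \begin{pmatrix} 0 \\ {[T \iota v]} \end{pmatrix} .
\]
As in the second step, $\theta,\eta,\Omega - \omega$ satisfy (\ref{data}), now with $\d,\bd$. Holomorphic germs vanish in $Y$, and $\nabla T = \tau T_t$.
Hence (\ref{potdef}) holds, where $w$ is obtained from $\omega$ by replacing $T$ with $T_t$.

If $\Omega v = 0$, then $G \, \Pi(\Phi \iota v)$ is holomorphic at $z_*$ by the upper block. It is holomorphic at the $k_j$ by the lower block, (\ref{Smith}) and (\ref{h}).
So $v=0$ as before. We define $\hq$ on the upper block by $\hq \, \pi g = \mathrm{Res}_{z_*} G \Phi g$, and on $Y$ by
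$\hq \, [g] = \sum_j \mathrm{Res}_{k_j} G \Phi T^{-1} g$. Both are well defined by (\ref{Smith}). Since $G$ is holomorphic at the $k_j$, we again obtain
$\hq \Omega v = \langle G \, \Pi (\Phi \iota v) \rangle = \theta v$ and (\ref{Grec}).
\end{proof}

\paragraph{A single source.}
Let $N=1$ and $P=k(t)$ in (\ref{closed}), with $q \neq 0$ and $r \neq 0$. We write $\delta := \pa_t - M_2$, so that $\cD = \delta + q r/\eps$.
If $k_t \neq 0$, we can use $\eps$ instead of $t$ as a coordinate, and (\ref{ode}) becomes
\begin{equation}
   \eps \, \pa_\eps S = E \, S \, , \qquad E := - \eps V/k_t = \sum_{l \geq 0} E_l \, \eps^l \, , \qquad E_0 = \frac{q \, r}{k_t} \Big|_{\eps=0} \, .   \label{Fuchs}
\end{equation}
If $\mathrm{tr} \, E_0$ is a positive integer $\nu$, each $\psi_0 \in \ker E_0$ determines $\psi_1,\ldots,\psi_{\nu-1}$ via
$(l - E_0) \psi_l = \sum_{i=1}^l E_i \psi_{l-i}$. We consider the $m-1$ scalar conditions
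\begin{equation}
     E_0 \sum_{i=1}^{\nu} E_i \, \psi_{\nu-i} = 0 \qquad \mbox{for all } \psi_0 \in \ker E_0 \, .   \label{nolog}
\end{equation}
If $\mathrm{tr} \, E_0$ is a negative integer, (\ref{nolog}) is understood with $-E^\intercal$ in place of $E$.

\begin{corollary}
\label{cor:one}
For a single source, the following holds near generic points.
\begin{enumerate}
\item Let $k$ be constant. The solution is generated by data of finite size if and only if
\begin{equation}
       r \, \delta^j q = 0 \quad \mbox{at } z=k \, , \qquad j=0,\ldots,m-1 \, .   \label{rest}
\end{equation}
It is then generated by a potential deformation of size $2m(m-1)$.
\item Let $k_t \neq 0$. No potential deformation of finite size generates the solution. It is generated by data of finite size if and only if
$r q = \nu \, k_t$ with a non-zero integer $\nu$, and (\ref{nolog}) holds.
\end{enumerate}
\end{corollary}
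\begin{proof}
By Theorem~\ref{thm:finite}, we have to decide when the pole is apparent.

1. Let $v_j = \delta^j q \in L_0$. Modulo $\eps$, all $v_j$ lie in the span of $v_0,\ldots,v_{m-1}$. So (\ref{rest}) means that $r v_j \in \eps \cO$ for all $j$. Then
$\cD (v_j/\eps) = v_{j+1}/\eps + (q/\eps)(r v_j/\eps)$ shows that $L_0 + \sum_j \cO v_j/\eps$ is a stable lattice.

Conversely, let the pole be apparent, so that $\Lambda = L_{m-1}$ is the smallest stable lattice containing $L_0$. It contains $q/\eps$. Suppose that $j$ is the first index with
$r v_j \notin \eps \cO$. We have $v_0 \in \eps \Lambda$, and $v_{i+1} = \cD v_i - q \, (r v_i/\eps)$ shows that $v_1,\ldots,v_j \in \eps \Lambda$. Hence
$\cD v_j = v_{j+1} + (q/\eps) \, r v_j \in \eps \Lambda$, and therefore $q/\eps \in L_0 + \eps \Lambda$. It follows that $L_0 + \eps \Lambda$ is stable, so it equals $\Lambda$.
Nakayama's lemma gives $\Lambda = L_0$, which contradicts $q/\eps \in \Lambda$.

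2. By (\ref{trace}), $\nu = r q/k_t$ has to be an integer. We apply the Frobenius method \cite[Ch.~4]{CL55} to (\ref{Fuchs}). If $\nu=0$, then $E_0$ is nilpotent and non-zero,
and the fundamental solution $(I + O(\eps)) \, \eps^{E_0}$ contains a logarithm. If $\nu>0$, the exponents are $\nu$ and $0$, the latter with multiplicity $m-1$.
The recursion can only be obstructed at $l=\nu$, where the image of $\nu - E_0$ is $\ker E_0$. So all solutions are free of logarithms precisely if (\ref{nolog}) holds.
The series then converge and depend holomorphically on the parameters. For $\nu<0$, the same argument applies to $(S^{-1})^\intercal$.
\end{proof}

\section{Matrix NLS and self-dual Yang-Mills equations with self-consistent sources}
\label{sec:NLS}

\begin{example}
Let $J^2=I$, $\d f = \frac12 [J,f] \, \xi_1 + f_x \, \xi_2$ and $\bd f = f_x \, \xi_1 - \imag f_t \, \xi_2$. Then (\ref{closed}) is the first type of (unreduced)
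NLS equation with sources,
\begin{align*}
 & \tfrac{\imag}{2} [J,\phi_t] + \phi_{xx} - \tfrac12 [[J,\phi],\phi_x] = \tfrac{\imag}{2} [J, q r] \, , \\
 & q_x = \tfrac12 J q P + \tfrac12 [J,\phi] \, q \, , \qquad r_x = - \tfrac12 P r J - \tfrac12 r \, [J,\phi] \, .
\end{align*}
Choosing $x$ as the distinguished variable gives the second type, introduced in \cite{CDMH16}. The preceding two sections apply to both. For the first type,
\[
     \delta = \pa_t - \imag \, \big( \tfrac12 k^2 J + \tfrac12 k \, [J,\phi] + \phi_x \big) \, .
\]
For $m=2$ and a single source at rest, a potential deformation of finite size thus exists precisely if $r q = 0$ and $r \, \delta q=0$. The second condition does not follow from the first.
To see this, take $V = - a b/\eps$ with $a = (1,t)^\intercal$ and $b = (-t,1)$ in Remark~\ref{rem:any}, so that $b a = 0$ and $b \, a_t = 1$.
For a moving source, $V = - \nu \, k_t \, \mathrm{diag}(1,0)/\eps$ shows that each non-zero integer $\nu$ occurs in Corollary~\ref{cor:one}.

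In the focusing case with sources of a definite sign, $R = \pm \sum_j q_j q_j^\dagger/(z-k_j)$ for real $x,t$, with constant imaginary $k_j$. This is the coupled NLS and
Maxwell-Bloch system. If $R \neq 0$, it violates (\ref{trace}). Hence none of its real analytic solutions with non-zero sources is generated from a source-free seed by finite matrices,
whereas Theorem~\ref{thm:all} yields all of them locally.
\end{example}

\begin{example}
Let $\d f = f_{x_1} \xi_1 + f_{x_2} \xi_2$ and $\bd f = f_{x_3} \xi_1 + f_t \, \xi_2$. Then (\ref{closed}) is a self-dual Yang-Mills equation with sources,
\begin{align*}
 & \phi_{x_1 t} - \phi_{x_2 x_3} + [\phi_{x_1},\phi_{x_2}] = (q r)_{x_1} \, , \\
 & q_{x_3} = q_{x_1} P + \phi_{x_1} q \, , \qquad r_{x_3} = P \, r_{x_1} - r \, \phi_{x_1} \, .
\end{align*}
Here $Z_1 = \pa_{x_3} - z \pa_{x_1}$ and $Z_2 = \pa_t - z \pa_{x_2}$. In Theorem~\ref{thm:all}, $\omega$ is a function of $t$, $z$, $x_1 + z x_3$ and $x_2 + z t$.
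In the original coordinates, (\ref{rest}) reads $r \, (\pa_t - k \, \pa_{x_2} - \phi_{x_2})^j q = 0$, $j=0,\ldots,m-1$.
\end{example}

\section{Matrix pKP and Davey-Stewartson equations with self-consistent sources}
\label{sec:KP}
With $\pa = \pa_x$ and $J^2=I$, the calculi used in \cite{CDMH16} are
\begin{align*}
 \mbox{pKP:} \quad & \d f = [\pa,f] \, \xi_1 + \tfrac12 [\pa_y + \pa^2,f] \, \xi_2 \, , \quad
     \bd f = \tfrac12 [\pa_y - \pa^2,f] \, \xi_1 + \tfrac13 [\pa_t - \pa^3,f] \, \xi_2 \, , \\
 \mbox{DS:} \quad & \d f = \tfrac12 [J,f] \, \xi_1 + [\pa_y + J \pa,f] \, \xi_2 \, , \quad
     \bd f = [\pa_y - J \pa,f] \, \xi_1 - [\imag \pa_t + 2 J \pa^2,f] \, \xi_2 \, .
\end{align*}
Again, $J$ acts as zero on auxiliary indices. We have $\zeta=0$, and $\xi$ is a multiple of $\xi_2$. As in \cite{CDMH16}, we take $\kappa=\lambda=0$ and $P = \Gamma = \Delta$,
with $\Delta = -\pa$ for pKP and $\Delta = -2 \pa$ for DS. Let $\phi,q,r$ be a holomorphic solution of (\ref{closed}) on a polydisc. For pKP, this is the system (\ref{pKP}).

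\paragraph{Eigenfunctions and their potentials.}
For a column $\psi$ and a row $\rho$ of functions, we set
\[
    \mathcal{E}(\psi) = \bd \psi - (\d \phi) \psi - (\d \psi) \Delta \, , \qquad \mathcal{E}^*(\rho) = \bd \rho + \rho \, \d \phi - \Delta \, \d \rho \, .
\]
The sign $\equiv$ will denote equality of $\xi_1$-components. We call $\psi$ an \emph{eigenfunction} if $\mathcal{E}(\psi) \equiv 0$, and $\rho$ an \emph{adjoint eigenfunction} if
$\mathcal{E}^*(\rho) \equiv 0$. These are the $y$-parts of the linear systems. For such a pair, the equations
\[
   \mbox{pKP:} \;\; X_x = - \rho \psi \, , \;\; X_y = \rho_x \psi - \rho \psi_x \, , \qquad
   \mbox{DS:} \;\; X_x = - \tfrac12 \rho \psi \, , \;\; X_y = - \tfrac12 \rho J \psi
\]
are compatible. They determine a \emph{potential} $X = X(\rho,\psi)$ up to a function of $t$, and are equivalent to $[\Delta,X] = \rho \psi$ and
$\bd X - (\d X) \Delta \equiv (\d \rho) \psi$. In the $\xi_2$-components, the terms containing the operator $\pa$ cancel as a consequence of these equations. Hence there are functions
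$\psi',\rho',X'$ with
\[
    \mathcal{E}(\psi) = \psi' \xi \, , \qquad \mathcal{E}^*(\rho) = \rho' \xi \, , \qquad \bd X - (\d X) \Delta - (\d \rho) \psi = X' \xi \, .
\]
They measure the failure of the $t$-parts. For pKP, $\psi' = \psi_t - \psi_{xxx} - 3 \phi_x \psi_x - \frac32 (\phi_y + \phi_{xx}) \psi$.

Applying $\d$ and $\bd$ to the first two relations yields $\mathcal{E}(\psi') \, \xi = F(\phi) \psi$ and $\mathcal{E}^*(\rho') \, \xi = - \rho F(\phi)$. Since
$F(\phi) = \d(q r) \, \xi$, we obtain
\[
    \mathcal{E}(\psi') \equiv \d(q r) \, \psi \equiv \mathcal{E} \big( q X(r,\psi) \big) \, , \qquad
    \mathcal{E}^*(\rho') \equiv - \rho \, \d(q r) \equiv \mathcal{E}^* \big( X(\rho,q) \, r \big) \, .
\]
Thus the maps
\begin{equation}
     \psi \mapsto \psi' - q \, X(r,\psi) \, , \qquad \rho \mapsto \rho' - X(\rho,q) \, r    \label{maps}
\end{equation}
preserve eigenfunctions and adjoint eigenfunctions, respectively. Similarly, applying $f \mapsto \bd f - (\d f) \Delta$ to the two equations for $X$ gives
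\begin{equation}
    [\Delta,X'] = \rho' \psi + \rho \psi' \, , \qquad \bd X' - (\d X') \Delta \equiv (\d \rho') \psi + (\d \rho) \psi' \, .   \label{Bianchi}
\end{equation}

\paragraph{The least size of the potential.}
We consider vector spaces over the field of meromorphic functions of $t$. Let $\mathcal{V}$ be the smallest space of eigenfunctions that contains the columns of $q$ and is closed
under the first map in (\ref{maps}). Let $\mathcal{W}$ be defined in the same way from the rows of $r$ and the second map. These spaces do not depend on the choice of potentials.
Their dimensions do not change if the polydisc is shrunk, because linear dependence of functions $f_i$ means that all determinants $\det f_i(x_j,y_j,t)$ vanish
(taken componentwise for vectors).

\begin{theorem}
\label{thm:KP}
A solution $\phi,q,r$ has the form (\ref{pKP_old}) near generic points, with a potential deformation of size $n$, if and only if
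\[
      n \geq \max ( \dim \mathcal{V} , \dim \mathcal{W} ) \, .
\]
\end{theorem}
\begin{proof}
Suppose that (\ref{pKP_old}) holds. By (\ref{full}), $X = -\Omega^{-1}$ is a potential for $\hr,\hq$, and $\hq' = q \, (\beta X)$, $\hr' = (X \alpha) \, r$.
Hence the span of the $n$ columns of $\hq$ contains $\mathcal{V}$, and that of the $n$ rows of $\hr$ contains $\mathcal{W}$.

Conversely, let the columns of $\hq$ and the rows of $\hr$ be bases of $\mathcal{V}$ and $\mathcal{W}$, filled up with zeros to the number $n$. We write $q = \hq \alpha$,
$r = \beta \hr$, $w = \alpha \beta$ and $X = X(\hr,\hq)$. Closure under (\ref{maps}) means that
\[
     \hq' = \hq \, (w X + A) \, , \qquad \hr' = (X w + B) \, \hr \, ,
\]
with matrices $A(t),B(t)$. The matrix $X w X + B X + X A$ then satisfies the same two equations (\ref{Bianchi}) as $X'$. Therefore
\[
     X' = X w X + B X + X A + H(t) \, .
\]
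Near a generic point, all these functions of $t$ are holomorphic. We add to $X$ a solution $Y(t)$ of the Riccati equation
$Y_t = B Y + Y A - Y w Y - H$, with an initial value that makes $X+Y$ invertible at this point. This replaces $A,B,H$ by $A - w Y$, $B - Y w$, $0$.
With the new $A$ and $B$, we choose invertible solutions of $M_t = - A M$ and $L_t = - L B$, and pass to $\hq M$, $L \hr$, $L X M$, $M^{-1} \alpha$, $\beta L^{-1}$. We arrive at
\[
     \hq' = \hq \, w X \, , \qquad \hr' = X w \, \hr \, , \qquad X' = X w X \, .
\]
As in Remark~2.2 of \cite{CDMH16}, we now set
\[
    \phi_0 = \phi - \hq X^{-1} \hr \, , \qquad \theta = - \hq X^{-1} \, , \qquad \eta = - X^{-1} \hr \, , \qquad \Omega = - X^{-1} \, .
\]
By Lemma~\ref{lem:Lax}, Theorem~\ref{thm:deform} applies to the seed $\phi$ with the data $\hq,\hr,X$. The new coefficient $R_1$ is $q r - (\hq X^{-1} \hr)' = 0$, so
$F(\phi_0)=0$ by (\ref{curv}). Since $(\hq X^{-1})'=0$, (\ref{hq_eq}) is the undeformed equation for $\theta$. Using $[\Delta,X] = \hr \hq$, and the result of applying $\d$ to it,
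we further find $[\Delta,\Omega] = \eta \theta$ and
\begin{align*}
 & \bd \eta + \eta \, \d \phi_0 - \Delta \, \d \eta = - X^{-1} (\hr' - X' X^{-1} \hr) \, \xi = 0 \, , \\
 & \bd \Omega - (\d \Omega) \Delta - (\d \eta) \theta = X^{-1} X' X^{-1} \xi = w \, \xi \, .
\end{align*}
With $\omega = \int w \, dt$, this is a potential deformation, and (\ref{pKP_old}) holds.
\end{proof}

\begin{example}
\label{ex:KP}
We return to (\ref{pKP_f}). For a solution of $g_y = - g_{xx}$, let $g' = g_t - g_{xxx}$ and $\rho_g = f \, (g/f)_x$. Then $\rho_g$ is an adjoint eigenfunction, $r = \rho_{f'}$,
and we can take $X(\rho_g,q) = -g/f$. Splitting $f_t$ and $g_t$ as in Section~\ref{sec:example}, Darboux covariance gives $q' = -f'/f^2$ and
$(\rho_g)' = \rho_{g'} - g \, (f'/f)_x$. The maps (\ref{maps}) thus act as $q \mapsto 0$ and $\rho_g \mapsto \rho_{g'}$. Since $\rho_g=0$ precisely if $g/f$ depends only on $t$,
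\[
    \dim \mathcal{V} = 1 \, , \qquad \dim \mathcal{W} = \dim \, \mathrm{span} \{ f, f', f'', \ldots \} - 1 \, .
\]
For $f = \sum_{i=0}^n t^i \, e^{-k_i x - k_i^2 y - k_i^3 t}$, with distinct constants $k_i$, the least size is $n$. In contrast to Theorem~\ref{thm:finite}, it is therefore unbounded,
even for one scalar source. For (\ref{moving}), the $j$th iterate $f^{(j)}$, $j \geq 1$, is $e^{-k x - k^2 y}$ times a polynomial in $x$ with leading term $(-k_t \, x)^j$.
If $k$ is not constant, then $\dim \mathcal{W} = \infty$. No finite potential deformation gives this solution, although Theorem~\ref{thm:deform} does so with $n=1$.
\end{example}

\section{Conclusions}
\label{sec:concl}
For matrix calculi, the deformation of the potential proposed in \cite{CDMH16} accounts for all local holomorphic solutions with sources, once the potential is allowed to be an operator.
With finite matrices, it reaches exactly the solutions whose poles are apparent and at rest. Deforming the remaining data removes the second restriction, and no rational Darboux matrix
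can remove the first. For the pKP and DS equations, the least size of the potential is read off from two spaces of eigenfunctions generated by the sources.

Theorem~\ref{thm:deform} holds in any bidifferential calculus with a central source variable. The other results are local and complex analytic, and they concern a solution together with
its sources. We have not required the seed to satisfy a reality condition. Nor have we treated a discrete source variable, the operator calculi of the KdV, Boussinesq and Toda equations,
or an analog of Theorem~\ref{thm:all} for pKP and DS.

\end{document}
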